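\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\proofend}{\hfill$\square$}

\title{The Product Inequality for Scalar Curvature\\ by Counting Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Gromov's inequality for sum-wise area decreasing maps to Riemannian
products by counting the zeros of one section of one vector bundle. The proof
needs no Atiyah--Singer formula, no family or relative index theorem, and no
suspension of odd spheres.
\end{abstract}

\section{Sum-wise area decreasing maps}

A connected oriented Riemannian $N$-manifold $Z$ is \emph{enlargeable} if, for
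every $\varepsilon>0$, some covering of $Z$ has a smooth
$\varepsilon$-Lipschitz map to the unit sphere $S^N$ which is constant outside
a compact set and has non-zero degree. We allow $Z$ to be a point. A smooth map
is \emph{quasi-proper} if its differential has compact support. It is
\emph{spin} if it pulls back $w_2$ of the target to $w_2$ of the source.
\emph{Degree} means the signed number of preimages of a generic point.

Let $X=X_1\times\dots\times X_l$ be a Riemannian product of closed connected
oriented manifolds, each of which is
\begin{itemize}
\item[(a)] a manifold with non-negative curvature operator and $\chi(X_k)\ne0$, or
\item[(b)] a round sphere of any dimension.
\end{itemize}
For a Riemannian manifold $Y$ and a smooth map
$f=(f_X,f_Z)\colon Y\to X\times Z$, where $f_X=(f_1,\dots,f_l)$, put
\[
\sigma_k=(\Sc(X_k)\circ f_k)\,\|{\wedge^2}df_k\|,\qquad
\delta=\Sc(Y)-\sum_k\sigma_k .
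\]
The inequality $\delta>0$ says exactly that $\Sc(Y)>0$ and that
$\sum_k\|{\wedge^2}df_k\|<1$ in the metrics $g^\natural=\Sc(g)\cdot g$. Thus
the following is Theorem~5.A of \cite{Gr24}.

\head{1.A. Theorem.} \emph{Let $Y$ be complete and oriented, with
$\dim Y=\dim X+N$, and let $f$ be proper or quasi-proper, with $\delta>0$. If
$\supp df$ is non-compact, assume also that}
\begin{equation}\label{Z}
\|{\wedge^2}df_Z\|\le \mathrm{const}\cdot\delta .
\end{equation}
\emph{If $f_X$ is spin, or if the universal covering of $Y$ is spin, then
$\deg f=0$.}

\head{1.B. Remarks on the hypotheses.} Two points left tacit in \cite{Gr24}
are made explicit here.

(i) Condition \eqref{Z} is automatic if $Z$ is compact or $f$ is quasi-proper.
For proper maps with $Z=\R^N$ some such condition is necessary: the projection
$S^2\times(\text{paraboloid})\to S^2\times\R^2$ has $\delta>0$ and degree one.
The condition holds, for instance, if $f_Z$ is Lipschitz and $\inf\delta>0$.

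(ii) The spin condition on the map concerns $f_X$, since this is what defines
the twisted Dirac operator of \cite{Gr24}. We shall need it only on the
universal covering of $Y$. Hence it may be imposed on $f$ instead whenever the
universal covering of $Z$ is spin, as it is in the original definition of
enlargeability \cite{GL}. For other $Z$ we make no claim about that variant.

\head{1.C. Additivity corollary} (compare \cite[5.C]{Gr24}). \emph{Let the
$\Sc(X_k)$ be constant, let $Y$ be closed with spin universal covering, and let
$Y\to X$ have non-zero degree and area non-increasing components $f_k$. Then
$\Sc^\rtimes(Y)\le\sum_k\Sc(X_k)$.}

Otherwise, by the definition of $\Sc^\rtimes$, some warped metric on
$Y\times\mathbb T^N$ has $\Sc>\sum_k\Sc(X_k)$. This contradicts 1.A with
$Z=\mathbb T^N$.

\head{1.D. Earlier proofs.} The argument in \cite{Gr24} combines the
Goette--Semmelmann estimate \cite{GS} with the Atiyah--Singer theorem. It then
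adds Llarull's suspension \cite{Ll} for odd spheres and almost flat bundles for
$Z$. Non-compact manifolds and infinite spin coverings call for relative and
$L^2$ index theorems, which are not spelled out there. For closed spin $Y$,
products with several odd spheres were recently treated by Lockman and Zeidler
\cite{LZ}, using Clifford-linear family index theory, and by Frenck, Schick and
Sch\"onlinner \cite{FSS}, using the family index theorem. Those two papers also
treat convex hypersurfaces of odd dimension and rigidity, which we do not.

Here each factor contributes a real vector bundle with a section, and we take
the direct sum. The section controls the operator at infinity, and its zeros
give the index. The main device is the section in 3.B, which has a single zero
for a sphere of either parity.

The proof occupies Sections 2--4. Section 5 treats the remaining case, where
the universal covering of $Y$ is spin but the pullback of $TX$ to it is not.
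This case is part of the statement in \cite{Gr24}, but the operator used there
does not exist in it.

\section{The twisted Dirac operator and zeros of sections}

\noindent\textbf{2.A. Formulas.} Let $M$ be a complete oriented Riemannian
$m$-manifold, and let $E\to M$ be an oriented Euclidean bundle of rank $m$ with
a metric connection. Suppose for now that $TM\oplus E$ is spin. Let
$\mathcal S=\mathcal S^+\oplus\mathcal S^-$ be its complex spinor bundle, of
rank $2^m$, with Clifford multiplication $c$, where $c(v)^2=-|v|^2$. Put
$D=\sum_ic(e_i)\nabla_{e_i}$ for an orthonormal frame $e_i$ of $TM$.

Write the curvature of $E$ as $\sum_a\alpha_a\otimes\beta_a$, with
$\alpha_a\in\wedge^2TM$ and $\beta_a\in\wedge^2E$. The
Schr\"odinger--Lichnerowicz formula \cite[II.8]{LM} reads
\[
D^2=\nabla^*\nabla+\tfrac14\Sc(M)+\mathcal K,\qquad
\mathcal K=\pm\tfrac12\sum_a c(\alpha_a)c(\beta_a),
\]
where the sign depends on conventions and will play no role. The function
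\[
q=\tfrac14\Sc(M)-\|\mathcal K\|
\]
is local, so it is defined without any spin assumption.

For a locally Lipschitz section $\xi$ of $E$, the endomorphism
$\Phi=\sqrt{-1}\,c(\xi)$ is odd and self-adjoint, anticommutes with the
$c(e_i)$, and has $\Phi^2=|\xi|^2$. Hence $B_T=D+T\Phi$, $T>0$, satisfies
$B_T^2=D^2+T^2|\xi|^2+T\sum_ic(e_i)\nabla_{e_i}\Phi$. For compactly supported
$\psi$ this gives
\begin{equation}\label{B}
\|B_T\psi\|^2\ge\int_M|\nabla\psi|^2+
\bigl(q+T^2|\xi|^2-Tm|\nabla\xi|\bigr)|\psi|^2 .
\end{equation}
Inequalities involving derivatives of Lipschitz objects are meant almost
everywhere.

\head{2.B. Zero counting lemma.}\footnote{The method is Witten's localization
\cite{Wit}; for coverings see \cite{Sh}. Vector fields were used to compute
indices in scalar curvature problems in \cite{To} and
\cite[Appendix~A]{CHZ}; compare also \cite{WXY}.}
\emph{Let $TM\oplus E$ be spin on the universal covering of $M$. Let $|\xi|$ be
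a proper function, and let $\xi$ be smooth near its zeros, which are
non-degenerate. Suppose that at each point at least one of the conditions}
\[
\text{(I)}\quad q>m|\nabla\xi|,\qquad\qquad
\text{(II)}\quad \xi\ne0\ \text{ and }\
\max\bigl(-q,\;m|\nabla\xi|\bigr)\le\tfrac14|\xi|^2
\]
\emph{holds, and that} (II) \emph{holds outside a compact set. Then the signed
number of zeros of $\xi$ is $0$.}

\smallskip
\emph{Proof.} We may take $M$ connected. First let $TM\oplus E$ be spin.

\emph{1. The index vanishes.} Since $M$ is complete, $B_T$ is essentially
self-adjoint. Where (II) holds, the bracket in \eqref{B} is at least
$T^2|\xi|^2/2$ for all $T\ge1$. So the graph norm of $B_T$ controls
$\|\nabla\psi\|$ and $\|\Phi\psi\|$. It follows that the $B_T$, $T\ge1$, have a
common domain. This domain embeds compactly in $L^2$, by Rellich's lemma and
the properness of $|\xi|$. Thus the $B_T$ form a continuous path of Fredholm
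operators, and their index, from $\mathcal S^+$ to $\mathcal S^-$, is constant.
For $T=1$ the bracket is positive everywhere, so the index is zero.

\emph{2. The index counts zeros.} Deform the metric, the connection and $\xi$
in small balls about the zeros, keeping the zeros and their signs, so that near
each zero $p$ the metric is Euclidean and $\xi=\sum_ix_iu_i$ for a parallel
orthonormal frame $u_i$ of $E$. This does not change the index. Near $p$ we now
have
\[
B_T^2=-\Delta+T^2|x|^2+T\sum_iJ_i,\qquad J_i=\sqrt{-1}\,c(e_i)c(u_i).
\]
The $J_i$ are commuting self-adjoint involutions. Since $c(e_i)$ reverses the
sign of $J_i$ alone, their $2^m$ joint eigenspaces are lines. The harmonic
oscillator $-\Delta+T^2|x|^2$ has eigenvalues $mT,(m+2)T,\dots$. So on $\R^m$
the kernel of the above operator is spanned by
$\gamma_p=e^{-T|x|^2/2}\psi_p$, where $J_i\psi_p=-\psi_p$ for all $i$, and the
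rest of the spectrum is at least $2T$. The product $J_1\cdots J_m$ is a
universal multiple of the Clifford volume element of the frame $(e_i,u_i)$.
Hence the parity of $\gamma_p$ is the sign of the zero $p$, up to one universal
sign.

Choose cutoffs $\chi_p$, supported in these disjoint neighbourhoods and equal
to $1$ near $p$, and a smooth $\chi_\infty$ with
$\chi_\infty^2+\sum_p\chi_p^2=1$. Expanding the squares, we get
\[
\|B_T\psi\|^2\ge\|B_T(\chi_\infty\psi)\|^2+\sum_p\|B_T(\chi_p\psi)\|^2
-C\|\psi\|^2,
\]
with $C$ independent of $T$. For large $T$ the bracket in \eqref{B} exceeds
$2T$ on $\supp\chi_\infty$. Let $\mathcal G$ be the span of the sections
$\chi_p\gamma_p$. Then, as $T\to\infty$,
\[
\|B_T\psi\|^2\ge(2T-C)\|\psi\|^2\ \text{ on }\mathcal G^\perp,\qquad
\|B_T\psi\|^2\le o(1)\|\psi\|^2\ \text{ on }\mathcal G .
\]
So the spectral subspace $\mathcal L$ of $B_T^2$ for $[0,1]$ satisfies
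$\mathcal L\cap\mathcal G^\perp=0=\mathcal G\cap\mathcal L^\perp$. The
orthogonal projections between $\mathcal L^\pm$ and $\mathcal G^\pm$ are
therefore injective in both directions. Hence the index,
$\dim\mathcal L^+-\dim\mathcal L^-$, equals
$\dim\mathcal G^+-\dim\mathcal G^-$. Up to sign, this is the signed number of
zeros.

\emph{3. Coverings.} In general, lift everything to the universal covering.
The deck group $\Gamma$ acts on $\mathcal S$ up to sign, as in \cite{Gr96}.
Measure a closed invariant subspace of $L^2(\mathcal S)$ by the trace of its
projection over a fundamental domain. We use the standard properties of this
$\Gamma$-dimension \cite{At,Br,Sh}: it is additive and monotone under injective
bounded equivariant maps; Rellich's lemma holds with ``$\Gamma$-compact'' for
``compact''; and the index is constant on continuous paths of $\Gamma$-Fredholm
operators. All our estimates are $\Gamma$-invariant, and the lifts of each
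$\chi_p\gamma_p$ span a space of $\Gamma$-dimension one. So Steps 1 and 2 apply
unchanged. \proofend

\section{Bundles with sections over the factors}

To each factor $X_k$ we attach a manifold $P_k$, an oriented Euclidean bundle
$E_k\to P_k$ of rank $\dim P_k$ with a metric connection, and a section $\xi_k$
with the following properties: \emph{$|\xi_k|$ is proper, $\nabla\xi_k$ is
bounded, and the zeros of $\xi_k$ are non-degenerate with non-zero signed
number.}

\head{3.A. Factors of type (a).} Take $P_k=X_k$ and $E_k=TX_k$, and let $\xi_k$
be a vector field with non-degenerate zeros. By the Poincar\'e--Hopf theorem
their signed number is $\chi(X_k)$.

\head{3.B. Spheres.} Scaling $X_k$ does not change $\sigma_k$, so let $X_k$ be
the unit sphere $S^n\subset\R^{n+1}$, and fix $o\in S^n$. Take
$P_k=S^n\times\R$, with points $(x,s)$. Let $E_k$ be the trivial bundle
$\R^{n+1}$, and put
\[
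\xi_k(x,s)=(1-s)_+\,o+s_+\,x,\qquad\text{where } s_+=\max(s,0).
\]
The only zero is $(-o,\frac12)$. It is non-degenerate, since there
$d\xi_k=\frac12dx-2o\,ds$.

Choose a smooth function $t=t(s)\in[0,1]$ with $t=0$ for $s\le0$ and $t=1$ for
$s\ge1$, and let\footnote{On the level of spinors, the path $d+tA$,
$0\le t\le2$, is the one used for spectral flow in \cite{LSW} and for the
family index in \cite{LZ}. We stop halfway, where $x$ becomes parallel.}
\[
\nabla=d+tA,\qquad A=x\,dx^\top-dx\,x^\top .
\]
Then $o$ is parallel for $s\le0$, and $x$ is parallel for $s\ge1$. So
$\nabla\xi_k$ is bounded. Since $dA=2\,dx\wedge dx^\top$ and
$A\wedge A=-dx\wedge dx^\top$, the curvature is
\begin{equation}\label{curv}
t(2-t)\,dx\wedge dx^\top+t'\,ds\wedge A .
\end{equation}
Here $dx\wedge dx^\top$ is the curvature tensor of $S^n$, acting on
$T_xS^n\subset\R^{n+1}$, and $0\le t(2-t)\le1$.

\head{3.C. Curvature lemma.}\footnote{This is the estimate of Goette and
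Semmelmann \cite{GS}, in the scale invariant form due to Listing \cite{Li}.}
\emph{The pullback under $f_k$ of the curvature tensor of $X_k$ contributes to
$\mathcal K$ a term of norm at most $\sigma_k/4$.}

\smallskip
\emph{Proof.} The curvature operator is non-negative, so it can be written as
$\sum_a\omega_a\otimes\omega_a$ with $2$-forms $\omega_a$. Its trace is
$\sum_a|\omega_a|^2=\frac12\Sc(X_k)$. The Bianchi identity says that
$\sum_a\omega_a\wedge\omega_a=0$, and this relation passes to the forms
$f_k^*\omega_a$. For any $2$-form $\omega$, the operator $c(\omega)$ is
skew-adjoint, and $c(\omega)^2=-|\omega|^2+c(\omega\wedge\omega)$. Therefore,
for $|\psi|=1$,
\begin{equation}\label{CS}
\sum_a|c(\omega_a)\psi|^2=\tfrac12\Sc(X_k),\qquad
\sum_a|c(f_k^*\omega_a)\psi|^2\le\tfrac12\Sc(X_k)\,\|{\wedge^2}df_k\|^2 .
\end{equation}
The Cauchy--Schwarz inequality gives
$\frac12\bigl|\sum_a\langle c(f_k^*\omega_a)\psi,c(\omega_a)\psi\rangle\bigr|
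\le\sigma_k/4$. \proofend

\section{Proof of the product inequality}

Suppose that $\deg f\ne0$. In 4.B and 4.C we assume that
$w_2(Y)=f_X^*w_2(X)$ on the universal covering of $Y$.

\head{4.A. Replacing $Z$ by a sphere.} If $N>0$, take an
$\varepsilon$-Lipschitz map $h\colon\tilde Z\to S^N$ as in the definition of
enlargeability. Replace $Y$ by the covering induced from $\tilde Z\to Z$, and
put $X_0=S^N$ and $f_0=h\circ\tilde f_Z$. The lift of $f$ is proper on the
support of its differential, so $df_0$ has compact support. By \eqref{Z},
\[
\sigma_0\le N(N-1)\varepsilon^2\|{\wedge^2}df_Z\|\le\delta/2
\]
for small $\varepsilon$. If $N=0$, then $df$ already has compact support, and
we call the first factor $X_0$.

After a change of notation we have a map $f=(f_k)\colon Y\to X=\prod_{k\ge0}X_k$
such that \emph{$\delta>0$, the support of $df_0$ is compact, and almost every
point of $X$ is a regular value with the same signed number $d\ne0$ of
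preimages.} Discard the components of $Y$ on which $f_0$ is constant; finitely
many remain. Choose a compact smooth domain $\Omega\subset Y$ with $\supp df_0$
in its interior. Then $f_0(Y\setminus\Omega)$ is a finite set.

\head{4.B. The direct sum.} The zeros of the vector fields in 3.A can be moved
independently by diffeomorphisms, and the points $o$ in 3.B are arbitrary. So
we may assume that all zeros of $(\xi_0,\xi_1,\dots)$ on $\prod_kP_k$ lie over
regular values as above, and that $\xi_0$ has no zero over
$f_0(Y\setminus\Omega)$. Multiply $\xi_0$ by a constant so that $|\xi_0|\ge1$
over this finite set.

Let $j$ be the number of factors of type (b). For $0<\lambda\le1$, set
\[
M=\bigl(Y\times\R^j,\ g_Y+\lambda^{-2}(ds_1^2+\dots+ds_j^2)\bigr),
\qquad m=\dim M .
\]
Pull back the $E_k$ and $\xi_k$ by $f\times\mathrm{id}\colon M\to\prod_kP_k$,
and put
\[
E=\bigoplus_kE_k,\qquad
\xi=(\varphi\,\xi_0,\ \lambda\xi_1,\ \lambda\xi_2,\dots),
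\]
where $\varphi$ is a positive function on $Y$, constant on $\Omega$, to be
chosen below. The bundle $TM\oplus E$ is spin on the universal covering. The
zeros of $\xi$ lie over the interior of $\Omega$ and are non-degenerate. Their
signed number is
\begin{equation}\label{count}
\pm\,d\prod_{X_k\text{ of type (a)}}\chi(X_k)\ne0 .
\end{equation}
It remains to choose $\varphi$ and $\lambda$ so that 2.B applies.

Let $b=1+|df|+\dist(\cdot,\Omega)$, and write $C$ for constants independent of
$\varphi$ and $\lambda$. Since $|ds_i|=\lambda$, formula \eqref{curv},
Lemma~3.C and the bounds on $\nabla\xi_k$ over $P_k$ give
\begin{equation}\label{est}
q\ge\delta/4-C\lambda b,\qquad |\nabla\xi_k|\le Cb\qquad\text{on }M .
\end{equation}
If $Y$ is closed, take $\varphi=\lambda$ small. Then (I) holds everywhere, and
(II) holds where $|s|$ is large. So 2.B contradicts \eqref{count}.

\head{4.C. The weight for non-compact $Y$.}\footnote{Potentials which are small
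on $\supp df$ and take over away from it go back, in this subject, to
\cite{Zh} and \cite{Ce}.}
Let $\eta=1/(8m)$ and $0<\varepsilon\le1$, and define $\varphi$ by
\[
\frac1{\varphi(y)}=\max\Bigl\{\frac1\varepsilon-\eta\dist(y,\Omega),\ \
\inf_{y'\in Y}\Bigl(\frac1{b(y')}+\eta\dist(y,y')\Bigr)\Bigr\}.
\]
Both entries are $\eta$-Lipschitz, and the second lies in $(0,1/b(y)]$. Thus
$\varphi\ge\varepsilon$, with equality on $\Omega$; moreover
$|d\varphi|\le\eta\varphi^2$, and $\varphi\ge b$ outside a compact set. In
particular $|\xi|$ is proper, and $\varphi+b\le C_\varepsilon\varphi^2$ for
some constant $C_\varepsilon$.

\emph{Over $\Omega$}, the function $b$ is bounded and $\inf\delta>0$. By
\eqref{est}, $q\ge\delta/4-C\lambda$ and
$|\nabla\xi|\le C(\varepsilon+\lambda)$. Fix $\varepsilon$ so small that (I)
holds over $\Omega$ for all $\lambda\le\varepsilon$. Then (II) also holds there
when $|s|$ is large.

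\emph{Over $Y\setminus\Omega$}, the map $f_0$ is locally constant, so
$|\nabla\xi_0|\le C\lambda$. Also $|\xi|\ge\varphi|\xi_0|\ge\varphi$. Hence
\begin{align*}
|\nabla\xi|&\le|d\varphi|\,|\xi_0|+C\lambda(\varphi+b)
\le(\eta+CC_\varepsilon\lambda)|\xi|^2,\\
-q&\le C\lambda b\le CC_\varepsilon\lambda|\xi|^2 .
\end{align*}
This gives (II) as soon as $CC_\varepsilon\lambda\le\eta$. Again 2.B
contradicts \eqref{count}. \proofend

\section{Non-spin factors}

Now let the universal covering of $Y$ be spin, with no condition on $w_2(X)$,
and carry out 4.A. The factors of type (a) have finite fundamental groups,
since $\mathrm{Ricci}\ge0$ and $\chi\ne0$ \cite{CG}. Pass to their universal
coverings and to the induced finite covering of $Y$, and split these factors
into irreducible ones. This does not decrease $\delta$, and it preserves the
other properties in 4.A.

We use the following classification (see \cite{BW,Wil}). \emph{A closed simply
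connected irreducible manifold with non-negative curvature operator is
diffeomorphic to a sphere, or is K\"ahler and biholomorphic to
$\mathbb CP^r$, or is a symmetric space.} So a non-spin factor $X_k$ is of one
of the last two kinds.

Call a Hermitian bundle with connection over $X_k$ \emph{admissible} if, for
every map $f_k$ to $X_k$, twisting by its pullback adds to $\mathcal K$ a term
of norm at most $\sigma_k/4$. Trivial bundles and direct sums of admissible
bundles are admissible. Let $\Lambda=\Lambda^+\oplus\Lambda^-$ be the complex
Clifford bundle of $X_k$, graded by left multiplication by the volume element.
It exists globally, and locally it is a sum of copies of the graded spinor
bundle.

\head{5.A. Lemma.} \emph{For a non-spin factor $X_k$, there are admissible
bundles $V^\pm$ such that $[\Lambda^+]-[\Lambda^-]=[V^+]-[V^-]$ in $K(X_k)$.}

\smallskip
\emph{Proof. Projective spaces.} The Ricci form is
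$\sum_i\kappa_i\,e_i\wedge Je_i$, with $\kappa_i\ge0$ and
$\sum_i\kappa_i=\frac12\Sc$. The bundle $\mathcal O(\nu)$ has a connection
whose curvature form is $\nu/(r+1)$ times the Ricci form. So it is admissible
for $|\nu|\le(r+1)/2$. This range contains $r+1$ consecutive integers, and the
corresponding bundles generate $K(\mathbb CP^r)$.

\emph{Symmetric spaces.} Write $X_k=G/H$, with $G$ compact and simply
connected, $H$ connected, and the metric induced by a bi-invariant one. Since
$\chi\ne0$, the two groups share a maximal torus. The half-sums of their
positive roots satisfy $|\rho_G|^2-|\rho_H|^2=\Sc/8$ \cite{Pa}.

Let $\theta_a$ be an orthonormal basis of the Lie algebra of $H$, and put
$\omega_a(u,v)=\langle\theta_a,[u,v]\rangle$. The curvature operator of $X_k$
is $\sum_a\omega_a\otimes\omega_a$, and the bundle associated with a
representation $\pi$ of $H$ has curvature $-\sum_a\omega_a\otimes\pi(\theta_a)$.
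By \eqref{CS} and the Cauchy--Schwarz inequality, this bundle is admissible if
the Casimir operator $-\sum_a\pi(\theta_a)^2$ is at most $\Sc/8$.

For $\mu$ in the weight lattice shifted by $\rho_H$, let $[\mu]\in K(X_k)$ be
the class associated with the virtual character
\[
\mathrm{Alt}(\mu)/\mathrm{Alt}(\rho_H),\qquad
\mathrm{Alt}(\mu)=\sum_{w\in W_H}\operatorname{sgn}(w)\,e^{w\mu}.
\]
By Weyl's formula this character is zero or, up to sign, irreducible with
Casimir eigenvalue $|\mu|^2-|\rho_H|^2$, and all irreducible characters occur.
The bundles $\Lambda^\pm$ are homogeneous. So it suffices to show that every
$[\mu]$ is an integer combination of those with $|\mu|\le|\rho_G|$. We use
induction on $|\mu|$.\footnote{Reducing weights by means of invariant
characters is classical; compare \cite{St}.}

Let $|\mu|>|\rho_G|$. Choose a Weyl chamber of $G$ containing $\mu$, with
fundamental weights $\varpi_i$, so that $\mu=\sum_i\mu_i\varpi_i$ with
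$\mu_i\ge0$. The $\varpi_i$ have non-negative inner products, and
$|\sum_i\varpi_i|=|\rho_G|$. Hence some $\mu_i>1$. Put $\mu'=\mu-\varpi_i$;
then $|\mu'|<|\mu|$. Let $O=W_G\varpi_i$. The sum $\sum_{\nu\in O}e^\nu$ is a
virtual character of $G$, so the associated virtual bundle is trivial.
Multiplying $\mathrm{Alt}(\mu')$ by this sum, we get
\[
[\mu]=|O|\cdot[\mu']-\sum_{\nu\in O,\ \nu\ne\varpi_i}[\mu'+\nu].
\]
For each $\nu$ on the right, $\varpi_i-\nu$ is a sum of positive roots. So it
has non-negative inner product with all fundamental weights. Its inner product
with $\varpi_i$ is positive, because $|\nu|=|\varpi_i|$. Since $\mu_i>1$, it
follows that $\langle\mu',\nu\rangle<\langle\mu',\varpi_i\rangle$, that is,
$|\mu'+\nu|<|\mu|$. \proofend

\head{5.B. End of the proof.} Let $X_k$ be a non-spin factor. After adding a
trivial bundle of large rank to both $V^\pm$, there are unitary isomorphisms
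$V^\pm\cong\Lambda^\pm\oplus U$ with one and the same bundle $U$. They need not
respect connections. Give $V_k=V^+\oplus V^-$ its admissible connection and the
odd self-adjoint endomorphism
\[
\Phi_k=\sqrt{-1}\,c(\xi_k)\oplus|\xi_k|\,\tau_k,
\]
where $\tau_k$ exchanges the two copies of $U$. Then $\Phi_k^2=|\xi_k|^2$, and
$\nabla\Phi_k$ is bounded.

Keep $M$ and $\xi$ as in 4.B, and let $E'$ be the sum of the $E_k$ over the
spin factors. The bundle $TM\oplus E'$ has even rank and is spin on the
universal covering. Let $\mathcal S$ be the graded tensor product of its spinor
bundle with the pullbacks of the $V_k$. Define $\Phi$ with the same weights
$\varphi$ and $\lambda$ as before, using $\Phi_k$ in place of
$\sqrt{-1}\,c(\xi_k)$ for the non-spin factors. Again $\Phi^2=|\xi|^2$. By
admissibility, the estimates of Section~4 hold with $|\nabla\Phi|$ in place of
$|\nabla\xi|$. So Step~1 of 2.B shows that the index of $D+T\Phi$ vanishes.

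Near a zero of $\xi$, the Clifford module $\mathcal S$ and the endomorphism
$\Phi$ split according to the decompositions $V_k=\Lambda\oplus(U\oplus U)$. In
the deformation of Step~2, make the connection respect this splitting. The
summand which takes $\Lambda$ from every $V_k$ consists of a fixed positive
number of copies of the local model of 2.B. Every other summand takes
$U\oplus U$ from some $V_k$. On such a summand, add to $\Phi$ a non-negative
bump function times $\tau_k$. This preserves the index and makes $\Phi$
invertible on that summand, where then $B_T^2\ge2T$ for large $T$.

Step~2 therefore shows that the index is a non-zero multiple of \eqref{count}.
This contradiction completes the proof of Theorem~1.A. \proofend

\end{document}
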